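# Optimal bounds on CP violation through heavy Majorana neutrinos at future lepton colliders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nearly degenerate heavy neutrinos of a low-scale type-I seesaw can produce a charge asymmetry in $\ell^+\ell^-\to\ell_\beta^\mp jj$ plus missing energy. We determine how large it can be, for any number of overlapping resonances and with the full width matrix. Let $\rho$ be the ratio of the $Z$-exchange production cross section to the full one. If $\ell_\beta$ differs from the beam flavor, the least upper bound on the asymmetry is $(1-\rho)/(1+\rho)$. Four heavy neutrinos with conserved lepton number approach it. In the beam flavor, the least upper bound lies between $(1-\sqrt{2\rho})/2$ and $(1-\sqrt\rho)/2$, and a nonzero value requires lepton number violation. With at most three heavy neutrinos, the light neutrino masses suppress the asymmetry even if all three are nearly degenerate. We also bound the lepton-number-conserving CP-odd cross section by the non-unitarity matrix alone, with a bound that is attained for every such matrix of rank two. An explicit example at a 1 TeV $e^+e^-$ collider has an asymmetry of $0.998$ and a cross section of $0.89$ fb.

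## I. INTRODUCTION

Neutrino oscillations require masses that the standard model (SM) does not provide. The type-I seesaw mechanism generates them through heavy Majorana neutrinos [1], whose couplings carry new CP phases. When the mass splittings are comparable to the widths, the resulting CP violation can be resonantly enhanced [2].

Wang, Yang and Zhang [3] studied the lepton-number-conserving (LNC) process $\ell^+\ell^-\to\bar\nu_\ell\ell^-q\bar q'$ with up to three nearly degenerate heavy neutrinos. Their scan gave asymmetries up to $3.82\times10^{-3}$ at the International Linear Collider (ILC) and $7.43\times10^{-4}$ at a muon collider (MuC). They chose the phases of the $W$ and $Z$ couplings independently. In the seesaw these phases coincide, and that particular asymmetry then vanishes.

The closest gauge-invariant treatment is that of Bray, Lee and Pilaftsis [4], who resummed the propagator of two resonances at the LHC. They found parameter choices with very large or even maximal asymmetries, and noted that CPT forbids a same-flavor LNC asymmetry. They also showed that the effect is negligible for three Majorana neutrinos of which two are nearly degenerate. They left open the case in which all three are. Later studies of LNC and lepton-number-violating (LNV) $W$ decays assign a separate width to each of two or three states [5,6].

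Here we optimize over all couplings, all mass splittings and any number of states. The main tool is an inequality that compares the rates for arbitrary splittings with the rates at exact degeneracy. It has four consequences, which to our knowledge are new.

1. The question left open in Ref. [4] has a negative answer at mixings well above the naive seesaw value, Eq. (17).
2. The largest asymmetry outside the beam flavor is found exactly, Eq. (19).
3. The largest asymmetry in the beam flavor is just below $1/2$. Eq. (22) fixes it to about 1% at 1 TeV.
4. The largest LNC CP-odd cross section is found exactly for mixing of rank two, and within a factor of two for given limits on the mixings, Eqs. (25), (26) and (28).

Section II sets up the model and the resonant cross sections. Section III derives the bounds, Section IV evaluates them for the ILC and the MuC, and Section V summarizes.

## II. NEARLY DEGENERATE HEAVY MAJORANA NEUTRINOS

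We add $n$ singlets to the SM and write $\nu_{\alpha L}=\sum_mV_{\alpha m}\nu_{mL}+\sum_iR_{\alpha i}N_{iL}$, with $\alpha=e,\mu,\tau$. To first order in $R$,

$$
\mathcal L=-\sum_{\alpha,i}R^*_{\alpha i}\,\bar N_i\Big[\frac{g}{\sqrt2}W^+_\mu\gamma^\mu P_L\ell_\alpha+\frac{g}{2c_W}Z_\mu\gamma^\mu P_L\nu_\alpha+\frac{g\,m_{N_i}}{2M_W}H^0P_L\nu_\alpha\Big]+{\rm h.c.}\tag{1}
$$

The same $R$, phases included, appears in all three vertices because $\nu_\alpha$ and $\ell_\alpha$ form a doublet.

We take the $N_i$ to be nearly degenerate around a mass $M$ with $M_H<M<\sqrt s$. Well separated groups of states give separate mass peaks and can be treated one at a time. The beams are unpolarized and the charged leptons are massless. We work at leading electroweak order and in the pole approximation, dropping relative corrections of order $|R|^2$, $\Gamma_N/M$ and $\Delta m_N/M$. The ratio $\Delta m_N/\Gamma_N$ is kept to all orders. The bounds below are exact statements about these leading-order rates.

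We absorb the factors $(m_{N_i}/M)^{1/2}$ into $R_{\alpha i}$, which is a change of the order already dropped. The tree-level seesaw relation then reads $V\hat m_\nu V^T+MRR^T=0$. If $m_\nu$ is the largest light mass, the operator norm therefore obeys

$$
\|RR^T\|\le\epsilon^2\equiv m_\nu/M.\tag{2}
$$

Only Eq. (17) uses this constraint. All our examples have $RR^T=0$.

Label six channels by $a\in\{e,\mu,\tau,\bar e,\bar\mu,\bar\tau\}$ and define

$$
(w_\alpha)_i=R^*_{\alpha i},\qquad w_{\bar\alpha}=w_\alpha^*,\qquad P_a=w_aw_a^\dagger,\qquad U_a^2=|w_a|^2,\qquad U^2=U_e^2+U_\mu^2+U_\tau^2.\tag{3}
$$

The absorptive self-energy is $p_\mu\gamma^\mu(AP_L+A^*P_R)$, where the matrix $A$ is a combination of $R^\dagger R$ and its conjugate, given in Eqs. (4.2) and (4.22) of Ref. [4]. Between on-shell spinors it gives the width matrix $M(A+A^*)=\gamma_0\Gamma$, with

$$
\Gamma=\sum_aP_a,\qquad 
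\gamma_0=\frac{G_FM^3}{16\sqrt2\,\pi}\big[2\phi_W+\phi_Z+(1-r_H)^2\big].\tag{4}
$$

Here $r_X=M_X^2/M^2$ and $\phi_X=(1-r_X)^2(1+2r_X)$. The three terms are the $W$, $Z$ and Higgs modes.

Setting $\sqrt{p^2}=M+\gamma_0E$, the pole part of the resummed propagator is

$$
\frac{i(p_\mu\gamma^\mu+M)}{2M\gamma_0}\,(E-H)^{-1},\qquad H=h-\frac i2\Gamma.\tag{5}
$$

The real symmetric matrix $h$ contains the mass splittings in units of $\gamma_0$, including the dispersive self-energy. We leave it arbitrary.

By Eq. (1), production together with $\bar\nu_\alpha$ creates the combination $w_\alpha$, and production with $\nu_\alpha$ creates $w_{\bar\alpha}$. Decay to $\ell_\beta^-W^+$ projects on $w_\beta$, and decay to $\ell_\beta^+W^-$ projects on $w_{\bar\beta}$. The spinor factors are those of a single narrow resonance. The integral over the invariant mass thus gives

$$
T_{ba}=\int\frac{dE}{2\pi}\,\big|w_b^\dagger(E-H)^{-1}w_a\big|^2=\int_0^\infty dt\,\big|w_b^\dagger e^{-iHt}w_a\big|^2 .\tag{6}
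$$

The cross section for $a\to b$ is $B\,\sigma_aT_{ba}$. Here $\sigma_a$ is the production cross section at unit mixing, and

$$
B=\frac{2\phi_W\,{\rm BR}(W\to jj)}{2\phi_W+\phi_Z+(1-r_H)^2}.\tag{7}
$$

Let $\ell$ denote the beam flavor. For $a=\ell,\bar\ell$, both $W$ and $Z$ exchange contribute, and we write $\sigma_a=\sigma_{WZ}$. In the other four channels $\sigma_a=\sigma_Z$. The ratio $\rho=\sigma_Z/\sigma_{WZ}$ satisfies $0<\rho<1$ and is computed in Section IV.

## III. CP VIOLATION CONTRIBUTED BY ANY NUMBER OF HEAVY MAJORANA NEUTRINOS

***Sum rules and the observable.*** For Hermitian matrices $Y,P$ supported on the range of $\Gamma$, define

$$
\mathcal T(Y,P)={\rm tr}(YX),\qquad X=\int_0^\infty dt\,e^{-iHt}Pe^{iH^\dagger t},
$$

so that $T_{ba}=\mathcal T(P_b,P_a)$. An eigenvector of $H$ with a real eigenvalue is annihilated by $\Gamma$ and is an eigenvector of $h$. It decouples and can be removed. All remaining states decay, and $X$ is the unique solution of

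$$
i[h,X]+\tfrac12\{\Gamma,X\}=P.\tag{8}
$$

The trace of this equation gives $\mathcal T(\Gamma,P)={\rm tr}P$. For $P=\Gamma$ the solution is $X=1$, so $\mathcal T(Y,\Gamma)={\rm tr}\,Y$. Together with $H^T=H$, these give the familiar unitarity and CPT relations [2,4,7]

$$
\sum_aT_{ba}=\sum_aT_{ab}=U_b^2,\qquad T_{ba}=T_{\bar a\bar b}.\tag{9}
$$

The asymmetry defined in Ref. [3] is proportional to $T_{\ell\ell}-T_{\bar\ell\bar\ell}$. With the couplings (1) it is zero for every $n$.

The light neutrino is not detected, so we sum over its six states. By Eq. (9), the cross sections for $\ell_\beta^\mp jj$ plus missing energy are

$$
\begin{aligned}
\sigma_\beta^-&=B\sigma_{WZ}\big[\rho U_\beta^2+(1-\rho)(T_{\beta\ell}+T_{\beta\bar\ell})\big],\\
\sigma_\beta^+&=B\sigma_{WZ}\big[\rho U_\beta^2+(1-\rho)(T_{\bar\beta\ell}+T_{\bar\beta\bar\ell})\big].
\end{aligned}\tag{10}
$$

The CP asymmetry of the signal is

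$$
\mathcal A_\beta=\frac{\sigma_\beta^--\sigma_\beta^+}{\sigma_\beta^-+\sigma_\beta^+}.\tag{11}
$$

It is unchanged by the rescaling $w_a\to cw_a$, $h\to c^2h$. Only ratios of mixings matter, so all limits below can be taken with small mixings.

The SM amplitude conserves each lepton flavor. It therefore interferes only with $w_\beta^\dagger(E-H)^{-1}w_\beta$ and with $w_{\bar\beta}^\dagger(E-H)^{-1}w_{\bar\beta}$, which are equal at every $E$. Both the background and its interference with the signal cancel in $\sigma^-_\beta-\sigma^+_\beta$.

***An inequality for arbitrary splittings.*** Let $\mathcal T^0$ and $T^0$ denote the values at $h=0$. In an eigenbasis of $\Gamma$ with nonzero eigenvalues $\Gamma_k$,

$$
\|P\|_0^2\equiv\mathcal T^0(P,P)=\sum_{k,l}\frac{2|P_{kl}|^2}{\Gamma_k+\Gamma_l}=\max_{X=X^\dagger}\big[2\,{\rm tr}(PX)-{\rm tr}(\Gamma X^2)\big].\tag{12}
$$

Thus $\mathcal T^0$ is an inner product, and its norm decreases when $\Gamma$ increases. For every $h$ we claim

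$$
\big|\mathcal T(Y,P)-\tfrac12\mathcal T^0(Y,P)\big|\le\tfrac12\|Y\|_0\|P\|_0 .\tag{13}
$$

The proof adapts the standard argument that the Cayley transform of an accretive operator is a contraction. On Hermitian matrices define the positive semidefinite form $\langle X,X'\rangle=\frac12{\rm tr}(X\{\Gamma,X'\})$. Let $X_P$ solve $\frac12\{\Gamma,X_P\}=P$. Then ${\rm tr}(PX')=\langle X_P,X'\rangle$ for all $X'$, and $\langle X_P,X_P\rangle=\|P\|_0^2$.

Multiply Eq. (8) by $X$ and take the trace. The commutator drops out, leaving $\langle X,X\rangle=\langle X_P,X\rangle$. Equivalently,

$$
\langle X-\tfrac12X_P,\;X-\tfrac12X_P\rangle=\tfrac14\|P\|_0^2 .
$$

The left side of Eq. (13) is $|\langle X_Y,X-\frac12X_P\rangle|$, so the Cauchy–Schwarz inequality proves the claim. In particular $|\mathcal T(Y,P)|\le\|Y\|_0\|P\|_0$.

Next let $D={\rm diag}(U_a^2)$. The matrix $T^0$ is symmetric, has nonnegative entries and obeys Eq. (9). For real vectors $x$ this gives $x^T(D-T^0)x=\frac12\sum_{a,b}T^0_{ab}(x_a-x_b)^2$. Hence, as quadratic forms,

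$$
0\le T^0\le D.\tag{14}
$$

Write $|x|_K^2=x^TKx$ and $2T-D=(2T-T^0)-(D-T^0)$. Applying Eq. (13) to the first term and Cauchy–Schwarz to the second,

$$
|y^T(2T-D)x|\le|y|_{T^0}|x|_{T^0}+|y|_{D-T^0}|x|_{D-T^0}\le|y|_D|x|_D .
$$

On the channels with nonzero mixing, the normalized rates $\hat T_{ba}=T_{ba}/(U_aU_b)$ therefore satisfy

$$
\|2\hat T-1\|\le1.\tag{15}
$$

The off-diagonal entries of this contraction obey

$$
T_{ba}\le\tfrac12U_aU_b\qquad(a\ne b).\tag{16}
$$

***One, two or three heavy neutrinos.*** For $n\le3$, any splittings and any $\beta$, we show that

$$
|\sigma_\beta^--\sigma_\beta^+|\le2B\sigma_{WZ}U_\beta\,\epsilon,\qquad
|\mathcal A_\beta|\le\frac{\epsilon}{U_\beta(U_\ell^2-\epsilon^2)/U^2-2\epsilon}.\tag{17}
$$

The second bound applies when its denominator is positive.

Let $\lambda_1\ge\lambda_2\ge\lambda_3$ be the singular values of $R$, padded with zeros. If $\lambda_2>0$, there is a two-dimensional complex space of vectors $x$ with $|R^Tx|\ge\lambda_2|x|$. Its image has real dimension four. Since $4+n>2n$, the image contains a nonzero real vector $R^Tx$. For that vector $x^TRR^Tx=|R^Tx|^2\ge\lambda_2^2|x|^2$, and Eq. (2) gives $\lambda_2\le\epsilon$. At $\epsilon=0$ this is the known condition that $R$ has rank at most one [4,8].

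Put $\Gamma_+=R^\dagger R\le\Gamma$. In its eigenbasis $w_\ell$ has components $\lambda_kv_k$, where $v\in\mathbb C^3$ is a unit vector. Set $f=|v_1|^2$ and $Z=P_\ell-f\Gamma_+$. Then $Z_{kl}=\lambda_k\lambda_l(v_kv_l^*-f\delta_{kl})$, and $Z_{11}=0$.

We bound $\|Z\|_0$ by Eq. (12) with $\Gamma_+$ in place of $\Gamma$. The weight $2\lambda_k^2\lambda_l^2/(\lambda_k^2+\lambda_l^2)$ is at most $2\epsilon^2$ if exactly one index is 1, and at most $\epsilon^2$ if neither is. Therefore

$$
\|Z\|_0^2\le\epsilon^2\big[4f(1-f)+(1-2f)^2+f^2\big]=\epsilon^2(1+f^2)\le2\epsilon^2.\tag{18}
$$

Now $P_\ell+P_{\bar\ell}=f\Gamma+Z+Z^*$. Since $\Gamma$ is real, $\|Z+Z^*\|_0\le2\sqrt2\,\epsilon$. The matrices $Y_\pm=P_\beta\pm P_{\bar\beta}$ have $\|Y_\pm\|_0\le\sqrt2U_\beta$ by Eq. (14). Because $Y_-$ is imaginary and antisymmetric, both ${\rm tr}\,Y_-$ and $\mathcal T^0(Y_-,Z+Z^*)$ vanish. Eq. (13) then gives

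$$
|\mathcal T(Y_-,P_\ell+P_{\bar\ell})|\le2U_\beta\epsilon,\qquad
\mathcal T(Y_+,P_\ell+P_{\bar\ell})\ge2fU_\beta^2-4U_\beta\epsilon .
$$

Finally, $U_\ell^2=\sum_k\lambda_k^2|v_k|^2\le fU^2+\epsilon^2$. Substituting in Eq. (10) proves Eq. (17).

As an illustration, take the ILC parameters of Ref. [3], $|R_{\alpha i}|^2=3\times10^{-4}$ and $M=300$ GeV, with $m_\nu\le0.1$ eV. Then $|\mathcal A_\beta|<6\times10^{-5}$, which is no larger than the neglected terms of order $\Gamma_N/M\sim10^{-4}$. A large asymmetry at such mixings needs at least four singlets.

***Final lepton outside the beam flavor.*** For $\beta\neq\ell$, the supremum over all $n$, $R$ and $h$ is

$$
\boxed{\ \sup|\mathcal A_\beta|=\frac{1-\rho}{1+\rho}\ }\tag{19}
$$

The upper bound follows from Eqs. (9) and (10), which confine both $\sigma_\beta^\pm/(B\sigma_{WZ}U_\beta^2)$ to the interval $[\rho,1]$.

To approach it we impose lepton number conservation. The heavy neutrinos then form Dirac fermions. Each consists of two Majorana states of equal mass with $R_{\alpha,2j}=iR_{\alpha,2j-1}$, so that $RR^T=0$. Particles and antiparticles decouple, and $T_{\beta\bar\alpha}=T_{\bar\beta\alpha}=0$. In the particle sector Eqs. (6) and (8) hold with $\Gamma=P_e+P_\mu+P_\tau$ and an arbitrary Hermitian $h$. The antiparticle rates follow from $T_{\bar\beta\bar\alpha}=T_{\alpha\beta}$.

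Take two Dirac states, let $\beta'$ be the third flavor, and choose

$$
w_\ell=\begin{pmatrix}U_\ell\\0\end{pmatrix},\quad
w_\beta=\begin{pmatrix}0\\U_\beta\end{pmatrix},\quad
w_{\beta'}=\begin{pmatrix}\sqrt{k_1}\\\sqrt{k_2}\end{pmatrix},\quad
h=\frac{\sqrt{k_1k_2}}{2}\begin{pmatrix}0&i\\-i&0\end{pmatrix}.\tag{20}
$$

Then $H_{12}=0$ and $H_{21}=-i\sqrt{k_1k_2}$, so the mixing proceeds in one direction only. We borrow this cancellation between dispersive and absorptive mixing from the theory of cascaded quantum systems [9,10].

Let $g_1=U_\ell^2+k_1$ and $g_2=U_\beta^2+k_2$. Eq. (6) gives $T_{\ell\beta}=0$ and

$$
T_{\beta\ell}=\int\frac{dE}{2\pi}\frac{U_\ell^2U_\beta^2k_1k_2}{(E^2+g_1^2/4)(E^2+g_2^2/4)}=\frac{4U_\ell^2U_\beta^2k_1k_2}{g_1g_2(g_1+g_2)}.\tag{21}
$$

For $k_1=U_\ell^2$, $k_2=\zeta U_\ell^2$ and $U_\beta^2=\zeta^2U_\ell^2$, we find $T_{\beta\ell}/U_\beta^2=2/[(1+\zeta)(2+\zeta+\zeta^2)]$. This tends to 1 as $\zeta\to0$, which proves Eq. (19).

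***Final lepton in the beam flavor.*** This is the visible final state of Ref. [3]. Here the supremum over all $n$, $R$ and $h$ obeys

$$
\boxed{\ \frac{1-\sqrt{2\rho}}2\le\sup|\mathcal A_\ell|\le\frac{1-\sqrt\rho}2\ }\tag{22}
$$

Put $x=\hat T_{\ell\ell}=\hat T_{\bar\ell\bar\ell}$, $y=\hat T_{\ell\bar\ell}$ and $z=\hat T_{\bar\ell\ell}$. Then

$$
\mathcal A_\ell=\frac{(1-\rho)(y-z)}{(1-\rho)(2x+y+z)+2\rho}.\tag{23}
$$

Only LNV rates appear in the numerator. A nonzero $\mathcal A_\ell$ thus signals lepton number violation, although the neutrino is unseen.

For the upper bound, restrict Eq. (15) to the channels $\ell,\bar\ell$:

$$
\left\|\begin{pmatrix}2x-1&2y\\2z&2x-1\end{pmatrix}\right\|=\sqrt{(1-2x)^2+(y-z)^2}+y+z\le1 .
$$

With $d=|y-z|\le y+z$, this implies $(1-2x)^2\le1-2d$. We may therefore write $d=2\xi(1-\xi)$ with $0\le\xi\le\frac12$, and then $x\ge\xi$. It follows that

$$
|\mathcal A_\ell|\le\frac{(1-\rho)\xi(1-\xi)}{(1-\rho)\xi(2-\xi)+\rho}
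=\frac{1-\sqrt\rho}{2}\left[1-\frac{\big(\sqrt\rho-(1+\sqrt\rho)\xi\big)^2}{(1-\rho)\xi(2-\xi)+\rho}\right],
$$

and the bracket is at most 1.

For the lower bound we may assume $\rho<\frac12$. Take four Majorana states with

$$
w_\ell=\frac{U_\ell}{\sqrt2}(1,i,0,0)^T,\qquad w_\tau=\frac{U_\tau}{\sqrt2}(0,0,1,i)^T,\qquad h_{12}=\frac\kappa2,\qquad h_{13}=U_\tau\sqrt{\frac\kappa2}.
$$

The third mixing vector and all other independent entries of $h$ are zero. Again $RR^T=0$. The state $N_3$ plays the role of the damped auxiliary mode of Ref. [10].

Eliminating $N_3$ from the resolvent adds $\kappa U_\tau^2/(2E+iU_\tau^2)$ to $H_{11}$. This term has negative imaginary part and modulus at most $\kappa$. The remaining $2\times2$ resolvent is therefore bounded by a constant times $(1+|E|)^{-1}$, uniformly in $U_\tau$. We may then take $U_\tau/U_\ell\to\infty$ at fixed $\kappa/U_\ell^2$ under the integral (6). The limiting Hamiltonian is

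$$
H'=-\frac i2(U_\ell^2+\kappa)+\frac\kappa2\begin{pmatrix}-i&1\\1&i\end{pmatrix}.
$$

Its second term annihilates $w_\ell$ and maps $w_{\bar\ell}$ to $-i\kappa w_\ell$. The time integrals in Eq. (6) give

$$
x=\frac{U_\ell^2}{U_\ell^2+\kappa},\qquad y=2x(1-x)^2,\qquad z=0 .
$$

Choose $\kappa$ so that $2x^2=\rho/(1-\rho)$. Eq. (23) becomes

$$
1-2\mathcal A_\ell=\frac{x(4-x)}{2+x^2}\le\frac{2x}{\sqrt{1+2x^2}}=\sqrt{2\rho}.
$$

After squaring, this inequality is $8-17x+16x^2+2x^3\ge0$. It holds for $x\geq0$ because $17^2<4\cdot8\cdot16$. This proves Eq. (22). In this example, unlike Eq. (20), the condition $RR^T=0$ is not protected by an exact symmetry.

***The largest CP-odd cross section with conserved lepton number.*** A measurement depends on the difference $\sigma_\beta^--\sigma_\beta^+$ as well as on the ratio (11). In the LNC case $T$ is a $3\times3$ matrix, and $T-T^T$ has zero row sums by Eq. (9). A single number therefore controls every channel at both types of collider:

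$$
\Delta=T_{\mu e}-T_{e\mu}=T_{\tau\mu}-T_{\mu\tau}=T_{e\tau}-T_{\tau e},\qquad
|\sigma_\beta^--\sigma_\beta^+|=B(\sigma_{WZ}-\sigma_Z)|\Delta|\quad(\beta\ne\ell).\tag{24}
$$

Let $\Omega=RR^\dagger$, which is twice the non-unitarity matrix constrained by precision data [11]. Since $\Omega_{\beta\alpha}=w_\beta^\dagger w_\alpha$, the degenerate rates $T^0_{\beta\alpha}=\int_0^\infty dt\,|(\Omega e^{-\Omega t/2})_{\beta\alpha}|^2$ depend on $\Omega$ only. For any number of states and any splittings,

$$
|\Delta|\le\frac{\sqrt{\det T^0}}{U}\le\frac{U_eU_\mu U_\tau}{U}.\tag{25}
$$

To see this, let $\mathbf 1=(1,1,1)^T$. For real vectors $x,y$, Eq. (13) gives

$$
|\Delta\,\det(\mathbf 1,x,y)|=|y^TTx-x^TTy|\le|x|_{T^0}|y|_{T^0}.
$$

Note that $|\mathbf 1|_{T^0}=U$. If $T^0$ is invertible, choose $x,y$ so that $\mathbf 1/U,x,y$ are orthonormal with respect to $T^0$. Then $|\det(\mathbf 1,x,y)|=U/\sqrt{\det T^0}$, which gives the first inequality. If $T^0$ is singular, take $x$ in its kernel. This $x$ is not parallel to $\mathbf 1$, so $\Delta=0$. The second inequality follows from Eq. (14).

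For every $\Omega$ of rank two, the first bound is attained by two Dirac states, so further states cannot increase the signal. In terms of the minors $m_{\alpha\beta}=U_\alpha^2U_\beta^2-|\Omega_{\alpha\beta}|^2$, the maximum is

$$
\boxed{\ \max|\Delta|=\frac{2}{U^2}\sqrt{\frac{m_{e\mu}\,m_{\mu\tau}\,m_{\tau e}}{m_{e\mu}+m_{\mu\tau}+m_{\tau e}}}\ }\tag{26}
$$

To prove it, realize $\Omega$ by vectors $w_\alpha\in\mathbb C^2$ and expand in Pauli matrices:

$$
P_\alpha=\tfrac12U_\alpha^2(1+\mathbf n_\alpha\cdot\boldsymbol\sigma),\qquad h=\tfrac14\mathbf b\cdot\boldsymbol\sigma,\qquad X=\tfrac12(x_0+\mathbf x\cdot\boldsymbol\sigma).
$$

The $\mathbf n_\alpha$ are unit vectors. Their barycenter $\mathbf p=\sum_\alpha U_\alpha^2\mathbf n_\alpha/U^2$ has $|\mathbf p|<1$ because the rank is two. With $P=P_\alpha$, Eq. (8) becomes

$$
x_0=\frac{2U_\alpha^2}{U^2}-\mathbf p\cdot\mathbf x,\qquad Q\mathbf x-\mathbf b\times\mathbf x=2U_\alpha^2(\mathbf n_\alpha-\mathbf p),\qquad Q=U^2(1-\mathbf p\mathbf p^T).
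$$

Define $\mathbf c_\alpha=U_\alpha^2Q^{-1/2}(\mathbf n_\alpha-\mathbf p)$. The antisymmetric map $-Q^{-1/2}(\mathbf b\times)Q^{-1/2}$ is the cross product with some vector $\mathbf k$, and every $\mathbf k$ arises from some $\mathbf b$. Solving for $\mathbf x$ gives

$$
T_{\beta\alpha}=\frac{U_\alpha^2U_\beta^2}{U^2}+\frac{\mathbf c_\alpha\cdot\mathbf c_\beta+(\mathbf k\cdot\mathbf c_\alpha)(\mathbf k\cdot\mathbf c_\beta)-\mathbf k\cdot(\mathbf c_\alpha\times\mathbf c_\beta)}{1+|\mathbf k|^2}.\tag{27}
$$

The largest $|\Delta|$ is $|\mathbf c_e\times\mathbf c_\mu|$, reached when $\mathbf k$ is a unit vector along this cross product.

At $\mathbf k=0$, Eq. (27) shows that $T^0$ is the Gram matrix of the three vectors $(U_\alpha^2/U,\mathbf c_\alpha)$. Their sum is $(U,\mathbf 0)$, so $\det T^0=U^2|\mathbf c_e\times\mathbf c_\mu|^2$. The first bound in Eq. (25) is therefore saturated.

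It remains to evaluate the cross product. It vanishes, as does the right side of Eq. (26), if some $m_{\alpha\beta}=0$. Otherwise the $\mathbf n_\alpha$ form a triangle with sides $l_{\alpha\beta}$, area $S$, circumradius $r$ and unit normal $\mathbf N$. We use the elementary identities

$$
\begin{gathered}
|(\mathbf n_e-\mathbf p)\times(\mathbf n_\mu-\mathbf p)|=2SU_\tau^2/U^2,\qquad \mathbf N^TQ\mathbf N=U^2r^2,\qquad 4Sr=l_{e\mu}l_{\mu\tau}l_{\tau e},\\
U_\alpha^2U_\beta^2l_{\alpha\beta}^2=4m_{\alpha\beta},\qquad \det Q=U^6(1-|\mathbf p|^2)=4U^2(m_{e\mu}+m_{\mu\tau}+m_{\tau e}).
\end{gathered}
$$

Since $Q^{-1/2}\mathbf u\times Q^{-1/2}\mathbf v=Q^{1/2}(\mathbf u\times\mathbf v)/\sqrt{\det Q}$, we obtain

$$
|\mathbf c_e\times\mathbf c_\mu|=\frac{2Sr\,U_e^2U_\mu^2U_\tau^2}{U\sqrt{\det Q}}=\frac{4\sqrt{m_{e\mu}m_{\mu\tau}m_{\tau e}}}{U\sqrt{\det Q}},
$$

which is Eq. (26).

For rank three we do not have the exact maximum, but we can locate it within a factor of two for given limits on the mixings. Suppose the three $U_\alpha^2$ have upper limits $u_1\le u_2\le u_3$, in some order of flavors. Over all LNC models that respect these limits,

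$$
\tfrac12F\le\sup|\Delta|\le F,\qquad F=\min\big(u_1,\tfrac12\sqrt{u_1u_2}\big).\tag{28}
$$

The upper bound follows from $|\Delta|\le\max(T_{12},T_{21})$ together with Eqs. (9) and (16).

For the lower bound put $q=\min(u_2/u_1,4)$, so that $F=\frac12\sqrt q\,u_1$. Take squared mixings $(u_1,qu_1,qu_1)$ and coplanar $\mathbf n_\alpha$ at $120^\circ$ to each other. Then $m_{\alpha\beta}=\frac34U_\alpha^2U_\beta^2$, and Eq. (26) gives

$$
\frac{\max|\Delta|}{F}=\frac{3q}{(2q+1)\sqrt{q+2}} .
$$

This is at least $\frac12$ when $4q+9/q+2/q^2\le24$. The left side of that condition is convex and is below 24 at $q=1$ and $q=4$, which proves Eq. (28).

## IV. CP ASYMMETRIES AT FUTURE LEPTON COLLIDERS

Let $\hat t=(p_{\ell^-}-p_N)^2$ and $\hat u=M^2-s-\hat t$. After a Fierz rearrangement of the $W$-exchange graph, the cross section for $\ell^+\ell^-\to\bar\nu_\alpha N$ at unit mixing takes the standard form

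$$
\frac{d\sigma}{d\hat t}=\mathcal N\Big[\Big(z_L+\frac{\delta_{\alpha\ell}}{\hat t-M_W^2}\Big)^2\hat u(\hat u-M^2)+z_R^2\,\hat t(\hat t-M^2)\Big],\tag{29}
$$

where

$$
\mathcal N=\frac{G_F^2M_W^4}{2\pi s^2},\qquad z_L=\frac{s_W^2-1/2}{c_W^2(s-M_Z^2)},\qquad z_R=\frac{s_W^2}{c_W^2(s-M_Z^2)}.
$$

Above the $Z$ pole, $z_L$ and the $W$ propagator are both negative, so $\rho<1$.

Define $L=s-M^2$, $a=L+M_W^2$, $b=s+M_W^2$ and $\Lambda=\ln(a/M_W^2)$. Integration over $-L\le\hat t\le0$ gives

$$
\begin{aligned}
\sigma_Z&=\mathcal N(z_L^2+z_R^2)\,L^2(2s+M^2)/6,\\
\sigma_{WZ}-\sigma_Z&=\mathcal N\Big\{\frac{bL}{M_W^2}+L-(a+b)\Lambda-2z_L\Big[ab\Lambda-(a+b)L+\frac{a^2-M_W^4}{2}\Big]\Big\}.
\end{aligned}\tag{30}
$$

Table I evaluates these expressions at the energies considered in Ref. [3].

**TABLE I.** Largest asymmetries for electron or muon beams, from Eqs. (19) and (22). The inputs are $M=300$ GeV, $M_W=80.4$ GeV, $M_Z=91.2$ GeV and $s_W^2=0.23$.

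| $\sqrt s$ [TeV] | $\sigma_{WZ}$ [pb] | $\rho$ | outside the beam flavor | in the beam flavor |
|---|---|---|---|---|
| 0.5 | 30 | $1.7\times10^{-3}$ | 0.9966 | 0.471–0.479 |
| 1 | 48 | $4.6\times10^{-4}$ | 0.9991 | 0.485–0.489 |
| 3 | 54 | $5.1\times10^{-5}$ | 0.9999 | 0.495–0.496 |
| 10 | 54 | $4.6\times10^{-6}$ | 0.99999 | 0.498–0.499 |

No strong hierarchy is needed to come close to Eq. (19). Consider Eq. (20) with $\ell=e$, $\beta=\mu$, $M=300$ GeV and

$$
(U_e^2,\;U_\mu^2,\;k_1,\;k_2)=(4,\;1,\;6,\;3)\times10^{-4},\qquad U_\tau^2=k_1+k_2=9\times10^{-4}.\tag{31}
$$

These mixings lie below the precision limits, which Ref. [12] summarizes as about $2\times10^{-3}$, $2\times10^{-4}$ and $5\times10^{-3}$ for $e$, $\mu$ and $\tau$. Moreover $\Omega_{e\mu}=0$, which removes the leading contribution to $\mu\to e\gamma$ [11]. The light neutrinos are massless in this example. Their masses can come from much heavier singlets with ordinary seesaw mixings, which leave the rates unchanged at our accuracy.

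With $M_H=125$ GeV and ${\rm BR}(W\to jj)=2/3$, we have $\gamma_0=16.1$ GeV and $B=0.362$. The two Dirac states are split by $\gamma_0\sqrt{k_1k_2}=6.8$ MeV. Eq. (21) gives $\Delta=5.14\times10^{-5}$. By Eq. (26), no LNC model with the same $\Omega$ exceeds $5.17\times10^{-5}$. At $\sqrt s=1$ TeV,

$$
\sigma_\mu^-=0.89\ {\rm fb},\qquad\sigma_\mu^+=7.9\times10^{-4}\ {\rm fb},\qquad\mathcal A_\mu=0.998 .\tag{32}
$$

A luminosity of $3.2\ {\rm ab}^{-1}$ yields about 2800 signal events with a $\mu^-$ and 2.5 with a $\mu^+$, before cuts. Eq. (24) predicts an equal excess of $\tau^+$ over $\tau^-$, and Eq. (23) predicts no excess for electrons. Interchanging $e$ and $\mu$ and lowering the overall mixing scale gives the same asymmetry at a MuC of the same energy.

The SM background dilutes the measured ratio but adds only statistical noise to the charge difference. With ideal efficiency and no systematic error, the difference in Eq. (32) exceeds five standard deviations as long as the selected background is below about 100 fb. We have not performed a detector simulation.

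## V. SUMMARY

We have bounded resonant CP violation at lepton colliders for any number of nearly degenerate heavy neutrinos, at leading order in the pole approximation. With gauge-invariant couplings the asymmetry defined in Ref. [3] vanishes. With at most three singlets, every charge asymmetry is suppressed by $\sqrt{m_\nu/M}$ divided by the mixing, which settles the case left open in Ref. [4].

Four singlets suffice for asymmetries of order one. Outside the beam flavor the optimum is $(1-\rho)/(1+\rho)$, and it is approached with conserved lepton number. In the beam flavor no number of singlets can exceed $(1-\sqrt\rho)/2$, and four come within about 1% of this value at 1 TeV. The largest LNC CP-odd cross section is given by Eq. (26) for every non-unitarity matrix of rank two, and by Eq. (28) within a factor of two for given limits on the mixings. The exact values inside the intervals (22) and (28) remain to be found.
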